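\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\underline{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\str}{\mathrm{str}}

\title{Mean-Field Critical Behavior of the Random Degree Constrained Process in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical exponents of the random degree constrained process, also known as constrained-degree percolation, on $\Z^n$ for all large~$n$. Whenever the local limit of the process has a phase transition, the process on the lattice has one too, with the mean-field exponents $\gamma=\beta=1$ and $\delta=2$. This covers every constant degree constraint $d\ge3$. The usual correlation inequalities are not available for this model, and the proof does not use the lace expansion. It is an induction on the length of open paths, driven by the fact that Young's convolution inequality for symmetric functions on $\Z^n$ improves as $n$ grows.
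\end{abstract}

\section{Introduction}
The random degree constrained process (RDCP) goes through the edges of a host graph in random order, and keeps an edge if both endpoints are still below their prescribed degrees. On the complete graph with constant constraint~$d$ this is the random $d$-process~\cite{RW}. On lattices it is called constrained-degree percolation~\cite{LSSST}. R\'ath, Sz\H{o}ke and Warnke~\cite{RSW} proved that on regular hosts of growing degree the RDCP has a universal local limit, a multi-type branching process, and they studied its critical time~$\hat t_c$.

A local limit describes neighborhoods of bounded radius, whereas a phase transition is governed by clusters of unbounded size on a fixed host. It therefore leaves open whether the RDCP on a sparse host behaves like a branching process near criticality. For independent percolation on $\Z^n$, the corresponding statement is the theorem of Hara and Slade~\cite{HaS}, whose proof rests on the BK and Harris inequalities. In the RDCP an edge can block or enable edges arbitrarily far away, and correlations can have either sign.

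We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Critical Exponents:} In all sufficiently high dimensions, the susceptibility, the percolation probability and the critical cluster size of the RDCP obey the same power laws as for a branching process, up to constant factors; see Theorem~\ref{thm:main}.
\item \textbf{Critical Time:} The critical time on the lattice tends to $\hat t_c$ as the dimension grows; see Theorem~\ref{thm:tc}. In particular, in high dimensions there is a phase transition for every constant constraint $d\ge3$; see Corollary~\ref{cor:d}.
\item \textbf{Long Open Paths:} Both results come from a heat-kernel type bound for the endpoints of long open paths, which we obtain by a direct induction on the length; see Section~\ref{subsec:idea} and Proposition~\ref{prop:paths}.
\end{enumerate}

Section~\ref{subsec:model} defines the model, and Sections~\ref{subsec:exponents} and~\ref{subsec:tc} state the results. Section~\ref{subsec:idea} explains the method, Section~\ref{subsec:related} discusses earlier work, and Section~\ref{subsec:outline} describes the later sections.

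\subsection{The RDCP on high-dimensional lattices}\label{subsec:model}
Our host $G^n$ is any Cayley graph of $\Z^n$ whose finite generating set is invariant under permutations and sign changes of the coordinates. Its degree is $r=r_n\ge2n$. The main example is the nearest-neighbor lattice. Let $\pp=(p_k)_{k\ge1}$ be a probability distribution on the positive integers.

\begin{definition}[RDCP]
Give each vertex $v$ a \textbf{degree constraint} $d(v)$ with law $\pp$, and each edge $e$ an exponential \textbf{activation time} $X_e$ with mean~$r$, all independently. Initially no edge is open. A vertex is \textbf{saturated} once it has $d(v)$ open edges. The edge $e$ becomes \textbf{open} at time $X_e$ if neither endpoint is saturated just before, and otherwise it never does.
\end{definition}

This is well defined; see Section~\ref{subsec:dependence}. We write $\prob_t$ for the law of the process up to time~$t$. Let $K(x)$ be the open cluster of $x$, let $K=K(0)$, and put
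\[
\chi(t)=\ev_t|K|,\qquad \theta(t)=\prob_t(|K|=\infty),\qquad t_c=t_c(G^n,\pp)=\inf\{t:\theta(t)>0\}.
\]
The change of time $t\mapsto1-\mathrm e^{-t/r}$ gives the parametrization of~\cite{LSSST}.

Let $G^\infty_{\pp}(t)$ be the cluster of the root when the same process is run on the Poisson weighted infinite tree. By \cite[Section~1.3]{RSW}, this is the local weak limit of the RDCP at time $t$ on any sequence of finite connected regular graphs whose degrees tend to infinity. Its critical time is
\[
\hat t_c(\pp)=\sup\{t:\ev|V(G^\infty_{\pp}(t))|<\infty\}.
\]

\begin{remark}[Finiteness of $\hat t_c$]\label{rem:finite}
Suppose that the constraints are bounded, that $p_1=0$ and that $p_2<1$. The branching operators $\mathcal B_t$ of~\cite{RSW} act on the $L^2$ space of a finite measure, and their kernels increase to that of~$\mathcal B_\infty$. The function $\mathcal B_\infty1$ is the mean offspring number, which exceeds~$1$. Hence $\norm{\mathcal B_t}>1$ for large~$t$, and the spectral criterion of \cite[Section~1.6.3]{RSW} gives $\hat t_c(\pp)<\infty$.
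\end{remark}

\subsection{Critical exponents}\label{subsec:exponents}
We write $a\asymp b$ if $a/b$ lies between two positive constants.

\begin{theorem}[Mean-field behavior]\label{thm:main}
Suppose that $\hat t_c(\pp)<\infty$. There is $n_0$ such that for every $n\ge n_0$ and every host $G^n$ we have $1\le t_c<\infty$ and, for all $0<\varepsilon\le1/2$ and all integers $N,k\ge1$,
\begin{align}
\chi(t_c-\varepsilon)&\asymp\varepsilon^{-1},\label{eq:gamma}\\
\theta(t_c+\varepsilon)&\asymp\varepsilon,\label{eq:beta}\\
\prob_{t_c}(|K|\ge N)&\asymp N^{-1/2},\label{eq:delta}\\
\ev_{t_c-\varepsilon}|K|^k&\asymp\varepsilon^{1-2k}.\label{eq:gap}
\end{align}
The constants depend only on $\pp$, and in \eqref{eq:gap} also on~$k$. Moreover, $\tau(x)=\prob_{t_c}(x\in K)$ satisfies the triangle condition $(\tau*\tau*\tau)(0)<\infty$.
\end{theorem}

In the usual notation, $\gamma=\beta=1$, $\delta=2$, and the gap exponent is~$2$. In particular $\theta(t_c)=0$.

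\subsection{Critical time}\label{subsec:tc}
\begin{theorem}[Locality of the critical time]\label{thm:tc}
If $\hat t_c(\pp)<\infty$, then $t_c(G^n,\pp)\to\hat t_c(\pp)$ as $n\to\infty$, for every sequence of hosts~$G^n$.
\end{theorem}

\begin{corollary}[Constant constraints]\label{cor:d}
There is an absolute constant $n_0$ with the following property. On the nearest-neighbor lattice $\Z^n$ with $n\ge n_0$, the conclusions of Theorem~\ref{thm:main} hold for every constant constraint $d\ge3$, with constants that depend on neither $n$ nor~$d$.
\end{corollary}

The condition $d\ge3$ is necessary, since $d=2$ never percolates~\cite{LSSST}. It is conjectured that $t_c<\infty$ whenever $d\ge3$ and $n\ge2$; see \cite[Section~1.2]{HS}. Corollary~\ref{cor:d} confirms this for $n\ge n_0$. We have not computed $n_0$, and we prove nothing about lower dimensions.

\subsection{Long open paths}\label{subsec:idea}
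Let $\sigma_m(v)$ be the probability that an open path of length about $m$ joins $0$ to~$v$. Suppose that the susceptibility obeys the mean-field upper bound up to the present time. Then $\norm{\sigma_m}_1\le Cm$. A long path can be cut in two in about $m$ places, so if the halves were independent we would have, roughly,
\[
\sigma_m\le\frac Cm\,\sigma_{m/2}*\sigma_{m/2}.
\]
Young's inequality turns this into $\norm{\sigma_m}_2\le C\norm{\sigma_{m/2}}_2$, which is useless. For symmetric functions, however, Young's inequality gains a factor $\delta_n\to0$ (Lemma~\ref{lem:young}). So $\norm{\sigma_m}_2$ decays like a large power of~$m$. This decay gives back the susceptibility bound with a better constant, and a continuity argument finishes the proof.

The scheme tolerates any constant $C$ that does not depend on~$n$, which is why it suits a dependent model. The remaining difficulty is that a path may come close to itself so often that it cannot be cut into independent pieces. We show within the same induction that such paths are too rare to matter.

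\subsection{Related work}\label{subsec:related}
\textbf{Degree constraints.} On the complete graph, Warnke and Wormald identified the critical time of the RDCP; see \cite[Section~1.5]{RSW}. A phase transition was established on $\Z^2$ for $d=3$ in~\cite{LSSST}, and for certain random constraints in~\cite{SSS}. Hartarsky and de Lima~\cite{HL} proved that it exists on $\Z^n$ for $10\le d<2n$ and in some further cases, and that $t_c\to1$ when both $d$ and $n$ tend to infinity. Hartarsky and Silva~\cite{HS} proved exponential decay throughout the subcritical phase for constant constraints. Simulations~\cite{AAL} suggest the universality class of independent percolation. We know of no earlier published determination of a critical exponent of the RDCP on a lattice.

\smallskip
\textbf{High-dimensional percolation.} Independent percolation is the special case $d\ge r$. There Theorem~\ref{thm:main} is classical: the triangle condition yields the exponents~\cite{AN,BA}, and it was verified by the lace expansion in~\cite{HaS,FH}. Other approaches to mean-field behavior have appeared recently~\cite{DP,DMPS,BR}. To our knowledge none of them covers the RDCP.

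\smallskip
\textbf{Methods.} Dependence sets built from decreasing paths are used in~\cite{RSW,HS}. Lemma~\ref{lem:influence} adapts the switching path argument of~\cite{HS} so as to give constants independent of~$n$. Lemma~\ref{lem:tails} follows the decision tree arguments of~\cite{DRT,H20} and the entropy argument of~\cite{DM,H22}. Lemma~\ref{lem:apart} comes from Reimer's lemma~\cite{Re} by the reduction of van den Berg and Fiebig~\cite{BF}. That Young's inequality can be strict goes back to Beckner~\cite{Be} and Fournier~\cite{Fo}. The main new step is the induction of Section~\ref{sec:paths}.

\subsection{Outline of the paper}\label{subsec:outline}
Section~\ref{sec:tools} develops tools for handling the dependence. Section~\ref{sec:diff} proves differential inequalities with dimension-free constants. Section~\ref{sec:paths} bounds long open paths, and Section~\ref{sec:proofs} deduces the main results. The convolution inequality is proved in Appendix~\ref{app}.

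\section{Dependence sets, resampling and disjoint occurrence}\label{sec:tools}
The goal of this section is to find substitutes for independence. From now on we fix $T\ge2$ and assume that $p_1\le1-1/T$, $n\ge T$ and $0<t\le T$. Constants $c,C>0$ may change from line to line and \emph{depend only on}~$T$. Constants $C_k$ may also depend on~$k$. We often use the mass transport identity $\ev\sum_yF(0,y)=\ev\sum_yF(y,0)$ for translation covariant $F\ge0$.

\subsection{Dependence sets}\label{subsec:dependence}
An edge is \textbf{active} if $X_e\le t$, and \textbf{blocked} if it is active but not open. Put
\[
\pi=1-\mathrm e^{-t/r},\qquad q=\pi/(1-\pi),\qquad\text{so that}\quad \pi\le t/r\le q\le2t/r\quad\text{and}\quad(1+q)^r=\mathrm e^t .
\]
The configuration $\omega$ has independent coordinates: the constraints $d(v)$, and the values $\omega_e$, equal to $X_e$ for active edges and to $\infty$ otherwise. The \textbf{data} of a vertex set $S$ are the coordinates of the vertices in $S$ and of the edges meeting~$S$. We write $S^+$ for $S$ together with its neighbors along active edges. If $\omega^H$ is obtained by deactivating a fixed finite edge set $H$, then for every event $E$
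\begin{equation}\label{eq:deactivate}
\prob(H\text{ is active},\ \omega^H\in E)\le q^{|H|}\,\prob(E),
\end{equation}
with equality if $E$ forces $H$ to be inactive.

\begin{definition}[Dependence sets]
A walk is \textbf{decreasing} if its edges are active and their activation times strictly decrease. Let $D(x)$ be the set of endpoints of decreasing walks from $x$, including $x$ itself. Put $D^+(x)=D(x)^+$ and $D^-(u)=\{x:u\in D^+(x)\}$.
\end{definition}

Set-valued maps act on sets by taking unions, so they can be composed. A translation covariant random map $Q$, with inverse $Q^{-1}(y)=\{x:y\in Q(x)\}$, has \textbf{size} $M\ge1$ if $\ev|Q(0)|^k+\ev|Q^{-1}(0)|^k\le C_kM^k$ for all $k\ge1$.

\begin{lemma}[Moments]\label{lem:size}
If $Q$ and $Q'$ have size $M$, then $QQ'$ has size $M^3$. The maps $D$, $D^+$ and $D^-$ have size~$1$.
\end{lemma}
\begin{proof}
We have
\[
|QQ'(0)|^k\le|Q'(0)|^{k-1}\sum_{y\in Q'(0)}|Q(y)|^k\le\sum_{y\in Q'(0)}\bigl(|Q'(0)|^{2k-2}+|Q(y)|^{2k}\bigr).
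\]
By mass transport the mean is at most $\ev|Q'(0)|^{2k-1}+\ev[|Q'^{-1}(0)||Q(0)|^{2k}]\le C_kM^{3k}$. The inverse is treated in the same way.

Grow $D(0)$ by running time backwards from~$t$. Each edge leaving the current set fires at rate at most $\mathrm e^{t/r}/r\le2/r$. So $|D(0)|$ is dominated by a Yule process of rate $2$ at time $T$, which is geometric. Running time forwards gives the same bound for $D^{-1}(0)$. The map $x\mapsto\{x\}^+$ has size $1$, and hence so do $D^+$ and~$D^-$.
\end{proof}

Every active edge at $x$ ends a decreasing walk from~$x$. If an edge ends such a walk, then so does each earlier adjacent edge. We can therefore run the process on these finitely many edges. Thus the RDCP is well defined, and the data of $D(x)$ determine $D(x)$, $D^+(x)$ and the open edges at~$x$.

\begin{claim}[Local modifications]\label{cl:modify}
\begin{enumerate}[label=(\alph*)]
\item Let $F$ be a finite set of open edges whose endpoints lie in a finite set~$S$. Deactivating $F$ and all blocked edges meeting $S$ removes $F$ from the open graph and changes nothing else.
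\item If $e$ is inactive and both endpoints are unsaturated at time $t$, then activating $e$ at any time up to $t$ adds $e$ to the open graph and changes nothing else.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on the order of activation. In (a), degrees can only go down, and only on~$S$. So the other open edges are still accepted, and the blocked edges that avoid $S$ are still blocked. In (b), the endpoints of $e$ have room for $e$ and for all their open edges. Degrees can only go up, so blocked edges stay blocked.
\end{proof}

\subsection{Resampling}
An exploration inspects the data of one vertex at a time, choosing each vertex on the basis of what it has seen. If it almost surely stops, we call the set $R$ of inspected vertices a \textbf{stopping set}, and we write $\cF_R$ for the information obtained. Let $B_m(x)$ be the ball of radius $m\le\infty$ around $x$ in the open graph. For finite $m$, the set $D(B_m(0))$ is a stopping set.

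Let $\omega'$ be obtained from $\omega$ by resampling the data of~$R$. Then $\omega'$ has the law of $\omega$ and is independent of $\cF_R$. Primes refer to objects defined from~$\omega'$. Call $x$ \textbf{clean} if $D'^+(x)\cap R^+=\emptyset$. In that case $D'(x)$ is disjoint from $R$, and the edges between these sets are inactive in both configurations. Hence
\begin{equation}\label{eq:clean}
\text{a clean vertex has the same constraint and the same open edges in $\omega$ and $\omega'$.}
\end{equation}

\begin{lemma}[Local weights are harmless]\label{lem:weights}
Color the vertices green independently of each other and of $\omega$, with a common probability. Let $\varphi(x)$ be either $|B_m(x)|$, where $m\le\infty$, or the indicator that $K(x)$ contains a green vertex. For every stopping set $R\ni0$,
\[
\ev[\varphi(0)\mid\cF_R]\le C|R^+|\,\ev\varphi(0),\qquad\text{and}\qquad\ev[|D^+(0)|^2\varphi(0)]\le C\,\ev\varphi(0).
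\]
\end{lemma}
\begin{proof}
By monotone convergence we may assume that $\varphi$ is bounded. An open path from $0$ has a last vertex $x$ that is not clean. This vertex lies in $D'^-(R^+)$, and by \eqref{eq:clean} the rest of the path is open in~$\omega'$. So $\varphi(0)\le\sum_{u\in R^+}\sum_{x\in D'^-(u)}\varphi'(x)$. With $Y=|D^+(0)|$, mass transport gives
\[
\ev[\varphi(0)\mid\cF_R]\le|R^+|\,\ev[Y\varphi(0)].
\]
Taking $R=D(0)$ yields $\ev[Y^2\varphi(0)]\le\ev[Y^3]\,\ev[Y\varphi(0)]$. By Cauchy--Schwarz, $\ev[Y\varphi(0)]^2\le\ev[Y^2\varphi(0)]\,\ev\varphi(0)$. Thus $\ev[Y\varphi(0)]\le\ev[Y^3]\,\ev\varphi(0)$, and both assertions follow.
\end{proof}

\subsection{Disjoint occurrence}
A \textbf{witness} for an event is a finite set of coordinates whose values in $\omega$ force the event. A witness for an open path includes many inactive edges, so we must allow witnesses to share most of those.

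Take three further independent copies $\omega^1,\omega^2,\omega^3$ of~$\omega$. An edge is a \textbf{ghost} if it is active in one of these copies, and \textbf{blank} if it is neither active nor a ghost. Let $\Gamma(x)$ consist of $x$ and its neighbors along ghost edges. Events occur \textbf{apart} if they have witnesses, any two of which share only blank edges.

\begin{lemma}[Disjoint occurrence]\label{lem:apart}
Let $E_1,E_2,E_3$ be events of $\omega$, and let $F$ be an increasing event of the ghost graph. Then
\[
\prob(E_1,E_2,E_3\text{ occur apart, and }F)\le\prob(E_1)\prob(E_2)\prob(E_3)\prob(F).
\]
\end{lemma}
\begin{proof}
Reimer's lemma~\cite{Re} states that for $U,V\subseteq\{0,1\}^N$, the number of points at which $U$ and $V$ have disjoint witnesses is at most $|U\cap\bar V|$. Here $\bar V$ is obtained from $V$ by flipping all bits.

Let $\xi,\tilde\xi$ be independent samples from a finite product of probability spaces. Swap their coordinates according to fair coins, which preserves the joint law, and apply Reimer's lemma to the coins. A coin is irrelevant where the samples agree. Therefore
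\[
\prob(E,E'\text{ have witnesses in }\xi\text{ that overlap only where }\xi=\tilde\xi)\le\prob(E)\prob(E').
\]
Since witnesses are finite, this extends to countable products.

Let $E_{12}$ be the event on the left for $E_1,E_2$ and $(\xi,\tilde\xi)=(\omega,\omega^1)$. Apply the inequality again, to $E_{12},E_3$ with $\xi=(\omega,\omega^1)$ and $\tilde\xi=(\omega^2,\omega^3)$. All four copies agree on blank edges, so this proves the lemma without~$F$. Given $\omega$, occurring apart is decreasing in the ghost graph. Harris' inequality for that graph supplies the factor $\prob(F)$.
\end{proof}

When summing over ghost edges we use the following fact. Conditionally on at most five specified edges being ghosts,
\begin{equation}\label{eq:ghost}
\text{the mean of $|\Gamma(x)|$ is at most $6+3T$.}
\end{equation}

\begin{definition}[Touching]
A vertex $x$ \textbf{touches} a set $S$ if $D(x)$ intersects $S$ or is joined to $S$ by a non-blank edge. We write $x\approx y$ if $x$ touches $D(y)$.
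\end{definition}

The relation $\approx$ is symmetric and reflexive, it holds along open edges, and it has size $1$ by Lemma~\ref{lem:size}. If $x$ does not touch $S$, then the data of $D(x)$ and of $S$ share only blank edges.

Suppose that $x$ touches~$S$. Follow a decreasing path from $x$ up to the first vertex $z$ that lies in $S$ or is joined to it by a non-blank edge. We call such a path a \textbf{link} from $x$ to~$S$. None of its edges meets $S$, and
\begin{equation}\label{eq:link}
z\in D(x)\cap\Gamma(w)\quad\text{for some }w\in S^+.
\end{equation}
If $S=D(U)$, we can take $w\in D^+(x')$ for some $x'\in U$ with $x'\approx x$.

\begin{definition}[$(u,v)$-paths]
A \textbf{$(u,v)$-path} is a self-avoiding open path $x_0\dots x_\ell$ with $u\in D^+(x_0)$ and $v\in D^+(x_\ell)$. It has \textbf{scale} $m\ge1$ if $m/2<\ell\le m$. Let $\sigma_m(v)$ be the probability that there is a $(0,v)$-path of scale~$m$.
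\end{definition}

\begin{claim}[Attaching a path]\label{cl:attach}
Let $P$ be a self-avoiding open path of length at least $2$ whose inner vertices do not touch~$S$. For each end $x$ of $P$ choose a vertex: the endpoint of a link if $x$ touches $S$, and any vertex of $D^+(x)$ otherwise. Call the chosen vertices $z,z'$. Then the fact that $P$ is a $(z,z')$-path has a witness that lies in the data of $D(P)$ and shares only blank edges with the data of~$S$.
\end{claim}
\begin{proof}
Take the edges of the links, and the data of $D(x)$ for all $x\in P$ not touching~$S$. Every edge of $P$ has such an endpoint~$x$.
\end{proof}

If both ends of such a path touch $S$, we call it an \textbf{ear} of~$S$.

\section{Differential inequalities}\label{sec:diff}
In this section we show that the RDCP satisfies several standard inequalities of independent percolation, with constants that do not depend on~$n$.

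Let $\cE$ be an increasing property of the open graph. An edge $e$ is \textbf{ready} if both its endpoints are unsaturated, $\cE$ fails, and $\cE$ would hold after adding~$e$. A ready edge is inactive. Put
\[
\Pi_t(\cE)=\frac1r\sum_e\prob_t(e\text{ is ready}).
\]
By the memoryless property, $\cE$ first occurs through the addition of $e$ at a time in $\mathrm du$ with probability $\prob_u(e\text{ is ready})\,\mathrm du/r$. Hence
\begin{equation}\label{eq:russo}
\prob_t(\cE)-\prob_s(\cE)\ge\int_s^t\Pi_u(\cE)\,\mathrm du .
\end{equation}
Call $\cE$ \textbf{local} if it depends on finitely many edges of the open graph. In that case equality holds and the integrand is continuous.

\begin{lemma}[Thinning]\label{lem:thin}
Let $\cE$ be local and increasing, and suppose that each graph in $\cE$ has a subgraph in $\cE$ with at most $k$ edges. Then $\prob_t(\cE)\le(t/s)^k\prob_s(\cE)$ for $0<s<t$.
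\end{lemma}
\begin{proof}
By Claim~\ref{cl:modify}(b) and \eqref{eq:deactivate}, $q\,\prob_t(e\text{ is ready})$ is at most the probability that $e$ is open and pivotal in the open graph. There are at most $k$ such edges, and $q\ge t/r$. So $t\,\Pi_t(\cE)\le k\,\prob_t(\cE)$, and we integrate.
\end{proof}

The \textbf{influence} $\mathrm{Inf}_i$ of a coordinate $i$ of $\omega$ is the probability that resampling it changes the indicator of~$\cE$.

\begin{lemma}[Total influence]\label{lem:influence}
If $\cE$ is local and increasing, then $\sum_i\mathrm{Inf}_i\le C\,\Pi_t(\cE)$.
\end{lemma}
\begin{proof}
Let $I_e$ be the probability that deactivating $e$ changes the indicator. Then $\mathrm{Inf}_e\le2I_e$. The constraint $d(v)$ is irrelevant once all edges at $v$ are deactivated. Deactivate them one at a time. Each intermediate law has density at most $\mathrm e^T$, so $\mathrm{Inf}_v\le2\mathrm e^T\sum_{e\ni v}I_e$. It remains to bound $\sum_eI_e$.

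Compare the processes driven by $\omega$ and $\omega^{\{e\}}$. If $e$ is not open in the first, they agree. Otherwise they differ only on the finitely many increasing walks that start with~$e$. At time $X_e$, place a token of sign $+$ on each endpoint of~$e$. We maintain that the difference between the two degrees of a vertex is its signed number of tokens. Suppose that an edge is accepted in only one process. Then one of its endpoints is saturated only in the other process, so it carries a token of the corresponding sign. Move that token across the edge and reverse its sign; this preserves the property. Hence the two open graphs differ exactly on a trail through $e$, along which activation times increase away from~$e$.

Suppose that exactly one of the two open graphs, say $\eta$, lies in~$\cE$. Removing the whole trail from $\eta$ destroys $\cE$. Grow a subtrail from $e$ one edge at a time, and stop at the first $\lambda$ with $\eta\setminus\lambda\notin\cE$. Let $e'$ be the last edge added. It is an end edge of $\lambda$ and belongs to~$\eta$. Let $H$ consist of the edges outside $\lambda$ that meet $\lambda$ and are blocked in the process producing~$\eta$. By Claim~\ref{cl:modify}(a), the open graph of $\omega^{\lambda\cup H}$ is $\eta\setminus\lambda$. Thus $e'$ is ready in $\omega^{\lambda\cup H}$.

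Fix $e'$, $H$, a trail $\lambda$ of length $\ell$, and the position $j$ of $e$ in it. By \eqref{eq:deactivate} and the condition on the order of activation, this outcome has probability at most
\[
\frac{q^{\ell+|H|}}{(j-1)!\,(\ell-j)!}\,\prob(e'\text{ is ready}).
\]
The sum of $q^{|H|}$ over $H$ is at most $\mathrm e^{T(\ell+1)}$, and there are at most $2r^{\ell-1}$ trails starting with~$e'$. Consequently
\[
\sum_eI_e\le\Pi_t(\cE)\sum_{\ell\ge1}\frac{(4T)^\ell\,\mathrm e^{T(\ell+1)}}{(\ell-1)!}\le C\,\Pi_t(\cE).\qedhere
\]
\end{proof}

\begin{lemma}[Cluster tails]\label{lem:tails}
Let $0<s<t\le T$ and let $N\ge1$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item $\prob_s(|K|>N)\le C\,\prob_t(|K|>N)\exp\bigl(-c(t-s)N/\chi(t)\bigr)$.
\item If $t<t_c$ then $\chi(t)<\infty$. If $t\ge t_c$ then $\theta(t)\ge c(t-t_c)$.
\item If $s\ge1/2$, then $\prob_t(|K|\ge N)\le2\chi(s)/N+C(t-s)^2\chi(s)$.
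\end{enumerate}
\end{lemma}
\begin{proof}
We use the two-function OSSS inequality~\cite{OSSS}. Let $f,g$ be indicators on a product space. If an almost surely terminating algorithm determines $g$, then
\[
\mathrm{Cov}(f,g)\le\sum_i\prob(\text{coordinate $i$ is inspected})\,\mathrm{Inf}_i(f).
\]
Put $\psi_N(t)=\prob_t(|K|>N)$. Color each vertex green with probability $1-\mathrm e^{-1/N}$. The probability $M$ that $K$ contains a green vertex is at most $\ev[|K|\wedge N]/N$. Let $\Lambda$ be the ball of radius $N$ around $0$ in the host. Let $f$ indicate that $|K|>N$, and let $g$ indicate that an open path inside $\Lambda$ joins $0$ to a green vertex. Then $\mathrm{Cov}(f,g)\ge(1-\mathrm e^{-1}-M)\psi_N$.

To determine $g$, look at the colors in $\Lambda$ and explore the clusters of the green vertices inside $\Lambda$, inspecting $D(x)$ for every vertex $x$ found. By mass transport and Lemma~\ref{lem:weights}, each coordinate of $\omega$ is inspected with probability at most $2\,\ev[|D(0)|;K\text{ contains a green vertex}]\le CM$. Colors have no influence on~$f$. So Lemma~\ref{lem:influence} gives
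\begin{equation}\label{eq:osss}
\psi_N'\ge\Bigl(\frac{cN}{\ev[|K|\wedge N]}-C\Bigr)\psi_N .
\end{equation}
Integration yields (a).

By \eqref{eq:osss}, the functions $f_N=c^{-1}\mathrm e^{Ct}\psi_N$ satisfy $f_N'\ge Nf_N/\sum_{k<N}f_k$. We apply \cite[Lemma~3.1]{DRT}: for any bounded convergent sequence of increasing differentiable functions on $[0,T]$ obeying this inequality, there is $t_1\in[0,T]$ such that $f_N(t)$ decays exponentially in $N$ for $t<t_1$, while $\lim_Nf_N(t)\ge t-t_1$ for $t>t_1$. Necessarily $t_1=t_c\wedge T$. This proves (b), where for the first assertion at $t=T$ we replace $T$ by $T+1$.

For (c), represent $\omega$ by the constraints, the indicators of being active, and independent uniform labels that order the active edges. Only the law of the indicators depends on time. The relative entropy of an indicator at time $s$ with respect to one at time $t$ is at most $C(t-s)^2/r$. Explore $K$ until it is exhausted or $N$ of its vertices have been found. Under $\prob_s$, the mean number of inspected edges is at most
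\[
r\,\ev_s|D(K)|\le r\,\ev_s[|D(0)||K|]\le Cr\chi(s),
\]
by mass transport and Lemma~\ref{lem:weights}. By the chain rule, the relative entropy of the whole exploration is at most $C(t-s)^2\chi(s)$. Relative entropy dominates squared Hellinger distance, so
\[
\Bigl(\sqrt{\prob_t(|K|\ge N)}-\sqrt{\prob_s(|K|\ge N)}\Bigr)^2\le C(t-s)^2\chi(s).
\]
Now use Markov's inequality.
\end{proof}

\section{Decay of long open paths}\label{sec:paths}
Put $C_0=18T^2\mathrm e^{4T}$. Throughout this section we assume that
\begin{equation}\label{eq:hyp}
1/2\le t\le T\qquad\text{and}\qquad\chi(s)\le\frac{2C_0}{t-s}\quad\text{for all }s<t.
\end{equation}
The symbol $O(1)$ in an exponent denotes an absolute constant. We let $A$ be an absolute constant that is large compared with these finitely many exponents, none of which depends on~$A$. Our goal is the following.

\begin{proposition}[Long paths spread out]\label{prop:paths}
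There are $m_0,n_0$ depending only on $T$ such that, if $n\ge n_0$ and \eqref{eq:hyp} holds, then for all $m\ge m_0$
\begin{equation}\label{eq:decay}
\norm{\sigma_m}_2\le m^{-A}\qquad\text{and}\qquad\norm{\sigma_m}_\infty\le m^{-3A/2}.
\end{equation}
\end{proposition}

Call a function on $\Z^n$ \textbf{symmetric} if it is invariant under permutations and sign changes of the coordinates. Each $\sigma_m$ is symmetric. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Convolution inequality]\label{lem:young}
There is a sequence $\delta_n\to0$ such that every symmetric summable $f\colon\Z^n\to[0,\infty)$ satisfies
\[
\norm{f*f}_2\le2f(0)^2+\delta_n\norm f_1\norm f_2 .
\]
\end{lemma}

\subsection{Volume bounds}
Let $Q_m=D^+B_{2m}D^-$, and note that $Q_m^{-1}=Q_m$. If $P$ is an open path of length at most $2m$ and $u\in D^+(P)$, then $D^+(P)\subseteq Q_m(u)$. We write
\[
U\lesssim V\qquad\text{if}\qquad U\le Cm^{O(1)}(V+m^{-2A}).
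\]

\begin{lemma}[Volume]\label{lem:volume}
For $m\ge1$ we have $\norm{\sigma_m}_1\le Cm$, and $\ev[|Q_m(0)|^4;E]\lesssim\prob(E)$ for every event~$E$.
\end{lemma}
\begin{proof}
Let $s=t(1-1/(2m))$, so that $(t/s)^m\le2$ and $t-s\ge1/(4m)$. Lemma~\ref{lem:thin}, applied to the events $\{x_1,\dots,x_k\in B_m(0)\}$, gives $\ev_t|B_m(0)|^k\le2^k\,\ev_s|K|^k$. For $k=1$ this is at most $Cm$ by \eqref{eq:hyp}. Mass transport, the inequality $2ab\le a^2+b^2$ and Lemma~\ref{lem:weights} now give
\[
\norm{\sigma_m}_1\le\ev\sum_{y\in B_m(0)}|D^+(0)||D^+(y)|\le\ev[|D^+(0)|^2|B_m(0)|]\le Cm .
\]
Lemma~\ref{lem:tails}(a), applied at the times $s$ and $(s+t)/2$, gives $\prob_s(|K|>N)\le C\mathrm e^{-cN/m^2}$. So $B_m$ has size $m^2$, and $Q_m$ has size $m^{18}$ by Lemma~\ref{lem:size}. To finish, split the expectation according to whether $|Q_m(0)|\le m^{19}$.
\end{proof}

We record two consequences. First, for translation covariant events $E_y$, mass transport lets us move the root:
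\begin{equation}\label{eq:reroot}
\prob(E_y\text{ holds for some }y\in Q_m(0))\le\ev[|Q_m(0)|;E_0]\lesssim\prob(E_0).
\end{equation}
Second, let $E_b(y,y';w_1,\dots,w_j)$ be the event that there is a $(y,y')$-path $P$ of scale $b$ with $w_1,\dots,w_j\in D^+(P)$. For $j\le4$,
\begin{equation}\label{eq:marks}
\sum_{w_1,\dots,w_j}\prob\bigl(E_b(y,y';w_1,\dots,w_j)\bigr)\le Cb^{O(1)}\bigl(\norm{\sigma_b}_\infty+b^{-2A}\bigr).
\end{equation}

\subsection{The induction}
\begin{definition}[Loops and straight paths]
A \textbf{loop} is a self-avoiding open path of positive length whose ends satisfy $x\approx y$. A self-avoiding open path of length $\ell$ is \textbf{straight} if all loops among its subpaths have length at most $\ell/16$. Let $\sigma_h^{\str}(v)$ be the probability that there is a straight $(0,v)$-path of scale~$h$.
\end{definition}

By Lemma~\ref{lem:size} we can fix $m_0\ge2$, depending only on $T$, such that
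\begin{equation}\label{eq:m0}
\prob(|D^-(0)|>m/2)\le\tfrac12m^{-3A/2}\qquad\text{for }m\ge m_0 .
\end{equation}
In the next three lemmas we assume that $m$ is large in terms of $T$, that \eqref{eq:decay} holds at all scales in $[m_0,3m/4]$, and that $3m/4<h\le m$. We put
\begin{align*}
\alpha&=\max\Bigl\{1,\ \sup_{m_0\le b\le m}b^{3A/2}\norm{\sigma_b}_\infty\Bigr\}<\infty,\\
\rho&=\prob\bigl(0\text{ lies on an open cycle with length in }[m^{0.99},\,m+\log m]\bigr).
\end{align*}

\begin{lemma}[Straight paths]\label{lem:straight}
We have $\norm{\sigma_h^{\str}}_\infty\le Ch^{-2A}$ and $\norm{\sigma_h^{\str}}_2\le C(h^{-2A}+\delta_nh^{-A})$.
\end{lemma}
\begin{lemma}[Long cycles]\label{lem:cycles}
We have $\rho\lesssim\alpha m^{-1.6A}$.
\end{lemma}
\begin{lemma}[Other paths]\label{lem:other}
We have $\norm{\sigma_h-\sigma_h^{\str}}_1\lesssim\rho$.
\end{lemma}

These lemmas are proved in Sections~\ref{subsec:straight}--\ref{subsec:other}.

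\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Suppose that \eqref{eq:decay} holds on $[m_0,3m/4]$. Since $A$ is large, there is $m_1=m_1(T)$ such that for $m\ge m_1$ and $3m/4<h\le m$ the three lemmas give
\[
\norm{\sigma_h-\sigma_h^{\str}}_1\le\frac\alpha4m^{-3A/2}\qquad\text{and}\qquad\norm{\sigma_h}_\infty\le\frac\alpha2h^{-3A/2}.
\]
Thus $\alpha\le\max\{1,\alpha/2\}$, that is, $\alpha=1$. It follows that
\[
\norm{\sigma_h}_2\le Ch^{-2A}+C\delta_nh^{-A}+h^{-3A/2}\le h^{-A},
\]
provided that $m_1$ and $n$ are large in terms of~$T$. So \eqref{eq:decay} extends to $[m_0,m]$.

It remains to treat $m_0\le m\le m_1$. Every $v\ne0$ has at least $2n$ images under the symmetries. Hence $\sum_{v\ne0}\sigma_m(v)^2\le\norm{\sigma_m}_1^2/(2n)\le Cm_1^2/n$.

The set $D^-(0)$ contains $0$ and is connected by active edges. If $|D^-(0)|\le m/2$, then a $(0,0)$-path of scale $m$ must leave this set and return to it. In that case there is an active self-avoiding path from $0$ followed by an active edge back to an earlier vertex, with $j\le2m$ distinct edges in all. This has probability at most $\sum_{j\le2m_1}jr^{j-1}\pi^j$, which tends to $0$ as $n\to\infty$. By \eqref{eq:m0}, we get $\norm{\sigma_m}_\infty\le\norm{\sigma_m}_2\le m^{-3A/2}$ on $[m_0,m_1]$ once $n$ is large in terms of~$T$.
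\end{proof}

\subsection{Cutting straight paths}\label{subsec:straight}
\begin{proof}[Proof of Lemma~\ref{lem:straight}]
Let $x_0\dots x_\ell$ be a straight $(0,v)$-path of scale $h$. Fix an integer $k$ with $\ell/3\le k<2\ell/3$; there are at least $h/8$ choices. Let $i$ be the least index such that $x_i\approx x_j$ for some $j>k$, and fix such a~$j$. Then $W=x_i\dots x_j$ is a loop containing $x_k$, of length at most $\ell/16$.

Let $i'$ and $j'$ be the first and last indices of vertices touching $D(W)$. Then $i-\ell/16\le i'<i$ and $j<j'\le j+\ell/16$. So the arms $x_0\dots x_{i'}$ and $x_{j'}\dots x_\ell$ have lengths in $[5\ell/24,2\ell/3]\subseteq(h/12,2h/3]$. By the minimality of $i$, no vertex of one arm is related by $\approx$ to a vertex of the other.

We apply \eqref{eq:link} to the ends of $W$, and Claim~\ref{cl:attach} with $S=D(W)$ to both arms. This gives a scale $b\in\{1,2,4,\dots\}$ with $b\le h/8$, and vertices satisfying
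\begin{equation}\label{eq:ghost3}
y'\in\Gamma(y),\qquad z_1\in\Gamma(w_1),\qquad z_2\in\Gamma(w_2),
\end{equation}
such that the following three events occur apart:
\begin{itemize}
\item $E_b(y,y';x_k,w_1,w_2)$;
\item there is a $(0,z_1)$-path with length in $(h/12,2h/3]$;
\item there is a $(z_2,v)$-path with length in $(h/12,2h/3]$.
\end{itemize}
Different $k$ give different vertices~$x_k$. Summing Lemma~\ref{lem:apart} over all the vertices involved, we obtain
\begin{equation}\label{eq:cut}
\frac h8\,\sigma_h^{\str}\le f*J*f,
\end{equation}
where $f=\sigma_{2h/3}+\sigma_{h/3}+\sigma_{h/6}$ and
\[
J(z_2-z_1)=\sum_b\ \sum_{y,y',x,w_1,w_2}\prob\bigl(\text{\eqref{eq:ghost3} holds}\bigr)\,\prob\bigl(E_b(y,y';x,w_1,w_2)\bigr).
\]
By translation invariance, $\norm J_1$ equals the sum over all variables, including $z_1$ and $z_2$, with $y=0$ fixed. Sum first over $z_1,z_2$ using \eqref{eq:ghost}, then over $x,w_1,w_2$ using \eqref{eq:marks}, and last over~$y'$. The induction hypothesis gives
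\[
\norm J_1\le C\sum_bb^{O(1)}\bigl(\norm{\sigma_b}_\infty+b^{-2A}\bigr)\le C .
\]
Moreover $\norm f_1\le Ch$, $\norm f_2\le Ch^{-A}$ and $f(0)\le Ch^{-3A/2}$. Now \eqref{eq:cut} and $\norm{f*f}_\infty\le\norm f_2^2$ give the first bound. The second follows from \eqref{eq:cut} and Lemma~\ref{lem:young}.
\end{proof}

\subsection{Long cycles}
\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Put $L=m^{0.8}$, and consider a cycle through $0$ as in the definition of~$\rho$. Deleting one edge turns it into a loop longer than~$L$. Among the subpaths of this loop, take a shortest loop $y_0\dots y_\ell$ with $\ell>L$. Either all its proper subloops have length at most $\ell/16$, or one of them has length in $(L/16,L]$.

\smallskip
\emph{Case 1: all proper subloops have length at most $\ell/16$.} Let $k=\lfloor\ell/2\rfloor$ and $S=D(\{y_0,\dots,y_k\})$. Let $j$ be the last index below $\ell$ for which $y_j$ touches~$S$. Then $k<j\le k+\ell/16$, and $y_j\dots y_\ell$ is an ear of~$S$. By Claim~\ref{cl:attach} and \eqref{eq:link}, it is a $(z,z')$-path with $z\in\Gamma(w)$ and $z'\in\Gamma(w')$. Here $w\in D^+(y_i)$ for some $i\le k$ with $y_i\approx y_j$, which forces $i\ge j-\ell/16$. Also $w'\in D^+(y_0)$, because $y_0$ is the only one of $y_0,\dots,y_k$ related to~$y_\ell$.

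Thus the $(w',w)$-path $y_0\dots y_i$ and the ear occur apart. Both have length in $(L/4,3m/4]$. Let $g$ be the sum of $\sigma_b$ over the scales $b=2^{-a}\cdot3m/4>L/4$, where $a=0,1,\dots$. Then $\norm g_2\le CL^{-A}$. By Lemma~\ref{lem:apart}, the probability that this structure exists for a fixed $w'$ is at most
\[
\sum_{w,z,z'}\prob\bigl(z\in\Gamma(w),\,z'\in\Gamma(w')\bigr)\,g(w-w')\,g(z'-z)\le C\norm g_2^2\le Cm^{-1.6A}.
\]
For the first inequality, bound the product of the two values of $g$ by the sum of their squares and use \eqref{eq:ghost}. Since $w'\in Q_m(0)$, \eqref{eq:reroot} shows that Case~1 has probability $\lesssim m^{-1.6A}$.

\smallskip
\emph{Case 2: the cycle contains a loop $W$ with length in $(L/16,L]$.} The relation $\approx$ has size $1$. So by \eqref{eq:reroot} we may assume that each vertex of $Q_m(0)$ is related to at most $m^{0.01}$ vertices, at a cost $\lesssim m^{-2A}$.

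Let $U$ be a set of at most $3L$ vertices of the cycle, and suppose that $D(W)\subseteq S\subseteq D(U)$. At most $3m^{0.81}$ vertices of the cycle touch~$S$, and they include all of~$W$. They divide the cycle into arcs. The longest arc is an ear of $S$, and its length lies in $(m^{0.17},m]$.

Let $P_1$ be such an ear of $S_0=D(W)$. Suppose first that its length is at most~$L$. Let $S_1$ consist of $S_0$, the sets $D(x)$ for the inner vertices $x$ of $P_1$, and the vertices of the two links of~$P_1$. Then $S_1\subseteq D(W\cup P_1)$, so there is such an ear $P_2$ of $S_1$ as well.

The links of $P_2$ give two vertices $w\in S_1^+$ as in \eqref{eq:link}. If $w\in S_0^+$, then $w\in D^+(W)$ is witnessed by the data of~$S_0$. Otherwise $w\in D^+(P_1)$. This fact is witnessed by the witness of $P_1$ from Claim~\ref{cl:attach}, together with at most one more active edge at a vertex of a link. That edge does not meet $S_0$, since $w\notin S_0^+$. So the witnesses for $W$ and $P_1$ still share only blank edges, and both lie in the data of~$S_1$. Therefore three events
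\[
E_{b_0}(y,y';w_1,w_2,w_3,w_4),\qquad E_{b_1}(z_1,z_2;w_5,w_6),\qquad E_{b_2}(z_3,z_4)
\]
occur apart, where unused marks $w_i$ are placed on the respective paths, and
\[
y'\in\Gamma(y),\quad z_1\in\Gamma(w_1),\quad z_2\in\Gamma(w_2),\quad z_3\in\Gamma(w_3)\cup\Gamma(w_5),\quad z_4\in\Gamma(w_4)\cup\Gamma(w_6).
\]
We take the scales from $\{m,m/2,m/4,\dots\}$, with $L/16<b_0<2L$, $m^{0.17}<b_1<2L$ and $m^{0.17}<b_2\le m$.

Fix $y$ and apply Lemma~\ref{lem:apart}. Bound the probability of the third event by $\norm{\sigma_{b_2}}_\infty\le\alpha b_2^{-3A/2}$. Then sum over $(z_3,z_4)$, $(w_5,w_6)$, $(z_1,z_2)$, $(w_1,\dots,w_4)$ and $y'$, in this order, using \eqref{eq:ghost} and \eqref{eq:marks} alternately. The induction hypothesis applies at the scales $b_0$ and~$b_1$. Summing also over the scales, we get at most
\[
C\alpha m^{O(1)}\bigl(L\cdot m^{0.17}\cdot m^{0.17}\bigr)^{-3A/2}=C\alpha m^{O(1)-1.71A}.
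\]
If $P_1$ is longer than $L$, we use only $W$ and $P_1$. The same computation gives $C\alpha m^{O(1)}(L^2)^{-3A/2}$, which is smaller. Finally $y\in Q_m(0)$, so \eqref{eq:reroot} completes the proof.
\end{proof}

\subsection{Closing a loop}\label{subsec:other}
\begin{proof}[Proof of Lemma~\ref{lem:other}]
Let $\lambda$ be a self-avoiding path in the host. Let $N_\lambda$ be the event that no edge of $\lambda$ is blank, and that the ends of $\lambda$ are joined by an open path which together with $\lambda$ forms a cycle with length in $[m^{0.99},m+\log m]$. We first show that, for $1\le k\le\log m$,
\begin{equation}\label{eq:close}
\sum_{\lambda\text{ from }0,\ |\lambda|=k}\prob(N_\lambda)\le C^k\rho .
\end{equation}
Let $O_\lambda$ be the event that such an open path exists and that its two end edges are the only active edges meeting~$\lambda$.

On $N_\lambda$, choose such a path. Let $H_1$ consist of the active edges meeting $\lambda$, other than its two end edges. Let $H_2$ consist of the remaining blocked edges that meet an edge of~$H_1$. By Claim~\ref{cl:modify}(a), $\omega^{H_1\cup H_2}\in O_\lambda$. The edges of $\lambda\setminus H_1$ are ghosts. So \eqref{eq:deactivate} gives
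\[
\prob(N_\lambda)\le\sum_{H_1,H_2}(3\pi)^{|\lambda\setminus H_1|}q^{|H_1|+|H_2|}\,\prob(O_\lambda)\le(4q)^k(1+q\mathrm e^T)^{r(k+1)}\prob(O_\lambda)\le(Cq)^k\prob(O_\lambda).
\]
Here the sum over $H_2$ contributes at most $\mathrm e^{T|H_1\setminus\lambda|}$, because each edge of $H_1\setminus\lambda$ has at most one endpoint off~$\lambda$.

On $O_\lambda$, each vertex of $\lambda$ has at most one active edge. So $O_\lambda$ is independent of the constraints on $\lambda$, and these are all at least $2$ with probability at least $T^{-k-1}$. In that case activating $\lambda$ opens it and changes nothing else, by Claim~\ref{cl:modify}(b). Hence $q^kT^{-k-1}\prob(O_\lambda)$ is at most the probability that $\lambda$ lies on an open cycle of the required length and that all its vertices have open degree~$2$. In any configuration, at most two paths of length $k$ from $0$ have this property. This proves \eqref{eq:close}.

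Put $k_0=\lceil\log m/\sqrt{\log\log m}\,\rceil$. A decreasing self-avoiding path of length $k_0$ starts at a given vertex with probability at most $T^{k_0}/k_0!\le m^{-2A}$. By \eqref{eq:reroot} we may assume that none starts in $Q_m(0)$, at a cost $\lesssim m^{-2A}$.

A $(0,v)$-path of scale $h$ that is not straight contains a loop with length in $(m/64,m]$. The ends of this loop are joined by a self-avoiding path of at most $2k_0$ non-blank edges. Its vertices cut the loop into at most $2k_0$ pieces, one of which has length at least $m^{0.99}$. So $N_\lambda$ holds for some $\lambda$ of length at most $2k_0\le\log m$ that starts in $Q_m(0)$.

Since $C^{2k_0}\le m$, \eqref{eq:close} and \eqref{eq:reroot} show that a path of this kind exists, for some $v$, with probability $\lesssim\rho$. There are at most $|Q_m(0)|$ possible vertices~$v$, so Lemma~\ref{lem:volume} gives the result.
\end{proof}

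\section{Proofs of the main results}\label{sec:proofs}
The goal of this section is to remove the assumption \eqref{eq:hyp} and to deduce our theorems. We take $n$ to be large in terms of~$T$.

\subsection{The susceptibility}
\begin{proposition}[Susceptibility bound]\label{prop:chi}
Let $t_*=t_c\wedge T$. Then $t_*\ge1$, and $\chi(s)\le C_0/(t_*-s)$ for all $s<t_*$.
\end{proposition}

Put $\Phi(t)=\sum_z\Pi_t(z\in K)$. By \eqref{eq:russo}, $\chi(t)-\chi(s)\ge\int_s^t\Phi(u)\,\mathrm du$ for $s<t<t_*$.

\begin{lemma}[Clusters merge at the mean-field rate]\label{lem:merge}
If $t<t_*$ satisfies \eqref{eq:hyp}, then $\Phi(t)\ge\chi(t)^2/C_0$.
\end{lemma}
\begin{proof}
Write $\chi=\chi(t)$, which is finite by Lemma~\ref{lem:tails}(b). By mass transport,
\[
\Phi(t)=\frac1r\sum_{y\sim0}\ev\bigl[|K(0)||K(y)|;\ K(0)\ne K(y),\ 0\text{ and }y\text{ are unsaturated}\bigr].
\]
Resample the data of the stopping set $R=D(K(0))$. If all vertices of $K'(y)$ are clean, then $K(y)=K'(y)\ne K(0)$ by \eqref{eq:clean}. Put
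\[
\chi_{\mathrm u}=\ev[|K|;0\text{ is unsaturated}],\qquad g(w)=\ev[|K|;w\in D^+(K)].
\]
Independence, a union bound, Cauchy--Schwarz and Young's inequality give
\begin{equation}\label{eq:Phi}
\Phi(t)\ge\chi_{\mathrm u}^2-\frac1r\sum_{y\sim0}(g*g)(y)\ge\chi_{\mathrm u}^2-r^{-1/2}\norm g_{4/3}^2 .
\end{equation}

Suppose that a self-avoiding open path from $0$ to $z\ne0$ starts with the edge~$0y$. Deactivate this edge and the blocked edges at $0$ and~$y$. By Claim~\ref{cl:modify}(a), $y$ is then unsaturated and still connected to~$z$. So \eqref{eq:deactivate} gives $\chi\le1+rq\,\mathrm e^{2T}\chi_{\mathrm u}$. Also $\chi_{\mathrm u}\ge(1-\pi)^r\ge\mathrm e^{-T}$. Hence $\chi\le3T\mathrm e^{2T}\chi_{\mathrm u}$, that is, $\chi_{\mathrm u}^2\ge2\chi^2/C_0$.

It remains to show that $\norm g_{4/3}\le C\chi$. For $m=1,2,4,\dots$ let $R_m=D(B_m(0))$. Let $F_m(w)$ be the event that $m$ is the first of these scales with $w\in R_m^+$. This event is $\cF_{R_m}$-measurable, so Lemma~\ref{lem:weights} gives
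\[
g\le C\chi\sum_mg_m,\qquad\text{where}\quad g_m(w)=\ev[|R_m^+|;F_m(w)].
\]
For $m<m_0$ we have $\norm{g_m}_{4/3}\le\ev|R_m^+|^2\le C$. For $m\ge m_0$, the event $F_m(w)$ produces a $(0,w)$-path of scale~$m$. Thus $g_m(w)^2\le\ev[|R_m^+|^2;F_m(w)]\,\sigma_m(w)$. By H\"older's inequality, Lemma~\ref{lem:volume} and Proposition~\ref{prop:paths},
\[
\norm{g_m}_{4/3}^2\le\ev|R_m^+|^3\cdot\norm{\sigma_m}_2\le Cm^{O(1)-A}.
\]
So $\norm g_{4/3}\le C\chi$, and \eqref{eq:Phi} proves the lemma for large~$n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Counting active paths gives $\chi(s)\le1/(1-s)$ for $s<1$, so $t_*\ge1$. For $t<t_*$ let $u(t)=\sup_{s<t}(t-s)\chi(s)$. Since $\chi$ is finite and increasing there, $u$ is increasing and continuous. Also $u(1/2)\le1$.

Suppose that $1/2\le t<t_*$ and $u(t)\le2C_0$. Then \eqref{eq:hyp} holds at all times in $[1/2,t]$. By Lemma~\ref{lem:merge}, the increasing function $-1/\chi$ has derivative at least $1/C_0$ almost everywhere on this interval. So $1/\chi(s)\ge(t-s)/C_0$ for $1/2\le s<t$. For $s<1/2$ we have $(t-s)\chi(s)\le2T\le C_0$. Hence $u(t)\le C_0$.

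By continuity, $u\le C_0$ on all of $[1/2,t_*)$. Now let $t\uparrow t_*$.
\end{proof}

\subsection{The critical time}
\begin{proof}[Proof of Theorem~\ref{thm:tc}]
Write $\hat t_c=\hat t_c(\pp)$. Its finiteness implies $p_1<1$, so we can choose $T\ge\hat t_c+2$ with $p_1\le1-1/T$. Fix $t\le T$. Dependence sets are finite, so we can choose finite torus quotients of $G^n$ on which the law of the open ball of radius $n$ is within $1/n$ of its law on~$G^n$. The local limit theorem of~\cite{RSW}, applied to these quotients, gives for each $N$
\begin{equation}\label{eq:local}
\prob_t(|K|\ge N)\longrightarrow\prob\bigl(|V(G^\infty_{\pp}(t))|\ge N\bigr)\qquad\text{as }n\to\infty .
\end{equation}

Let $0<\varepsilon<1/4$. If $t_c\ge\hat t_c+2\varepsilon$ for infinitely many $n$, then $\chi(\hat t_c+\varepsilon)\le C_0/\varepsilon$ for all large such $n$, by Proposition~\ref{prop:chi}. By \eqref{eq:local} and Fatou's lemma, $G^\infty_{\pp}(\hat t_c+\varepsilon)$ has finite mean size. This contradicts the definition of~$\hat t_c$.

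If $t_c\le\hat t_c-2\varepsilon$ for infinitely many $n$, then $\theta(\hat t_c-\varepsilon)\ge c\varepsilon$ for these $n$, by Lemma~\ref{lem:tails}(b). By \eqref{eq:local}, $G^\infty_{\pp}(\hat t_c-\varepsilon)$ is infinite with positive probability. This is again a contradiction.
\end{proof}

\subsection{The critical exponents}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $T$ as in the previous proof. By Theorem~\ref{thm:tc}, for large $n$ and all hosts we have
\begin{equation}\label{eq:uniform}
t_c\le T-1\qquad\text{and}\qquad p_1\le1-1/T .
\end{equation}
The rest of the proof uses only \eqref{eq:uniform} and that $n$ is large in terms of~$T$.

Proposition~\ref{prop:chi} gives $\chi(t_c-\varepsilon)\le C_0/\varepsilon$. Combine Lemma~\ref{lem:tails}(b) with the limit $N\to\infty$ of Lemma~\ref{lem:tails}(c) to get
\[
c\varepsilon\le\theta(t_c+\varepsilon)\le C\varepsilon^2\chi(t_c-\varepsilon)\le C\varepsilon .
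\]
This proves \eqref{eq:gamma} and \eqref{eq:beta}.

Lemma~\ref{lem:tails}(c) with $t=t_c$ and $s=t_c-N^{-1/2}/2$ gives the upper bound in \eqref{eq:delta}. Lemma~\ref{lem:tails}(a), applied at the times $t_c-\varepsilon$ and $t_c-\varepsilon/2$, then gives
\begin{equation}\label{eq:subtail}
\prob_{t_c-\varepsilon}(|K|>N)\le CN^{-1/2}\mathrm e^{-c\varepsilon^2N}.
\end{equation}
This implies the upper bound in \eqref{eq:gap}.

For the lower bounds, note that $\sum_{N\ge0}\prob_{t_c-\varepsilon}(|K|>N)=\chi(t_c-\varepsilon)\ge c/\varepsilon$. By \eqref{eq:subtail} there are constants $c_1,C_1$ such that, for small $\varepsilon$, at least half of this sum comes from $c_1\varepsilon^{-2}\le N\le C_1\varepsilon^{-2}$. Hence
\[
\prob_{t_c}(|K|>c_1\varepsilon^{-2})\ge\prob_{t_c-\varepsilon}(|K|>c_1\varepsilon^{-2})\ge c\varepsilon .
\]
This gives the lower bounds in \eqref{eq:delta} and \eqref{eq:gap} for large $N$ and small~$\varepsilon$. The other values follow by monotonicity.

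Finally, \eqref{eq:hyp} holds at $t=t_c$. For $x\ne0$ we have $\tau(x)\le\sum_{m=1,2,4,\dots}\sigma_m(x)$, and $\norm{\sigma_m}_{4/3}^2\le\norm{\sigma_m}_1\norm{\sigma_m}_2\le Cm^{1-A}$. So $\tau\in\ell^{4/3}\subseteq\ell^{3/2}$, and $(\tau*\tau*\tau)(0)\le\norm\tau_{3/2}^3<\infty$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d}]
It suffices to verify \eqref{eq:uniform} with an absolute constant~$T$. For $3\le d\le9$, use Remark~\ref{rem:finite} and Theorem~\ref{thm:tc}. For $10\le d<2n$, \cite[Theorem~1]{HL} states that $1-\mathrm e^{-t_c/(2n)}\le1.7/n$, so $t_c\le4$ for large~$n$. For $d\ge2n$ every active edge is open, so $t_c$ is at most its value for $d=10$.
\end{proof}

\appendix
\section{The convolution inequality}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:young}]
Let $\hat f$ be the Fourier transform of $f$, with norms taken for the uniform probability measure on the torus. We have $\norm{f*f}_2=\norm{\hat f}_4^2$ and $\norm f_{4/3}^2\le\norm f_1\norm f_2$. So it suffices to show that
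\begin{equation}\label{eq:HY}
\norm{\hat f}_4\le f(0)+\varepsilon_n\norm f_{4/3},\qquad\text{where }\varepsilon_n\to0 .
\end{equation}

\emph{Step 1: one dimension.} We claim that there is an absolute constant $\kappa<1$ such that every even summable $\varphi\colon\Z\to\mathbb C$ satisfies
\begin{equation}\label{eq:onedim}
\norm{\hat\varphi}_4^{4/3}\le|\varphi(0)|^{4/3}+\kappa\sum_{j\ne0}|\varphi(j)|^{4/3}.
\end{equation}
Replacing $\varphi$ by $|\varphi|$ does not decrease the left side. So assume that $\varphi\ge0$ and that $\mu=\varphi^{4/3}$ is a probability distribution. Put $a=1-\mu(0)$. On the set of $x\in\Z^4$ with $x_1+x_2+x_3+x_4=0$, define the probability distributions $P_i(x)=\prod_{j\ne i}\mu(x_j)$. By Cauchy--Schwarz and symmetry, for any set $E$,
\[
\norm{\hat\varphi}_4^4=\sum_x(P_1P_2P_3P_4)^{1/4}\le\sum_x\sqrt{P_1P_2}\le1-\tfrac12\bigl(\sqrt{P_1(E)}-\sqrt{P_2(E)}\bigr)^2 .
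\]

If $a\ge1/2$, take $E=\{x_2,x_3,x_4>0\}$. Then $P_1(E)=(a/2)^3$. On $E$ we have $-x_1>\max\{x_3,x_4\}$, so $P_2(E)\le(a/2)^3/3$.

If $a<1/2$, take $E=\{x_3\ne0,\ x_2=x_4=0\}$. Then $P_1(E)=a(1-a)^2$. Since $\mu$ is even, $P_2(E)=(1-a)\sum_{j\ne0}\mu(j)^2\le(1-a)a^2/2$.

In both cases $P_1(E)\ge a/32$ and $P_2(E)\le P_1(E)/2$. Hence $\norm{\hat\varphi}_4^4\le1-c_2a$ for an absolute constant $c_2>0$. Taking cube roots gives \eqref{eq:onedim} with $\kappa=1-c_2/3$.

\smallskip
\emph{Step 2: many nonzero coordinates.} Let $\nu(x)$ be the number of nonzero coordinates of~$x$. Let $g$ be even in each coordinate. Apply \eqref{eq:onedim} in the first variable, and then the triangle inequality in $L^3$ of the remaining Fourier variables. By induction on $n$ we get
\[
\norm{\hat g}_4^{4/3}\le\sum_x\kappa^{\nu(x)}|g(x)|^{4/3}.
\]
So for any $k_1$, the part of $f$ on $\{\nu>k_1\}$ contributes at most $\kappa^{3k_1/4}\norm f_{4/3}$ to $\norm{\hat f}_4$.

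\smallskip
\emph{Step 3: few nonzero coordinates.} Fix $k\ge1$. The part $g$ of $f$ on $\{\nu=k\}$ is $\sum_{|I|=k}f_I$, where $f_I$ is the restriction of $f$ to the points whose set of nonzero coordinates is~$I$. By permutation symmetry, $\norm{f_I}_{4/3}^4\le\binom nk^{-3}\norm f_{4/3}^4$.

Expand $\norm{\hat g}_4^4$ as a sum of integrals of $\hat f_{I_1}\hat f_{I_2}\hat f_{I_3}\hat f_{I_4}$. Such an integral vanishes if some coordinate belongs to exactly one of the four sets. So at most $C_kn^{2k}$ terms survive. By the H\"older and Hausdorff--Young inequalities, each is at most $\norm{f_I}_{4/3}^4$. Thus $\norm{\hat g}_4\le C_kn^{-k/4}\norm f_{4/3}$.

\smallskip
Together, the steps give \eqref{eq:HY} with $\varepsilon_n=\min_{k_1\le n}\bigl(\kappa^{3k_1/4}+\sum_{k=1}^{k_1}C_kn^{-k/4}\bigr)$, which tends to~$0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
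\bibitem{AAL} C.~S.~do Amaral, A.~P.~F.~Atman and B.~N.~B.~de Lima. On the monotonicity of the critical time in the constrained-degree percolation model. arXiv:2006.14533.
\bibitem{BA} D.~J.~Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19 (1991).
\bibitem{Be} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102 (1975).
\bibitem{BF} J.~van den Berg and U.~Fiebig. On a combinatorial conjecture concerning disjoint occurrences of events. \emph{Ann. Probab.} 15 (1987).
\bibitem{BR} A.~Blanc-Renaudie. Markovian renormalisation for percolation in high-dimension: semi-decidability of mean field behavior. arXiv:2609.20764.
\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem{DMPS} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.
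\bibitem{DP} H.~Duminil-Copin and R.~Panis. An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$. Preprint (2024).
\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).
\bibitem{FH} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Fo} J.~J.~F.~Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific J. Math.} 72 (1977).
\bibitem{HaS} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128 (1990).
\bibitem{HL} I.~Hartarsky and B.~N.~B.~de Lima. Weakly constrained-degree percolation on the hypercubic lattice. arXiv:2010.08955.
\bibitem{HS} I.~Hartarsky and R.~W.~C.~Silva. Sharpness of the phase transition for constrained-degree percolation. arXiv:2509.16162.
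\bibitem{H20} T.~Hutchcroft. New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.} 1 (2020).
\bibitem{H22} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} 189 (2022).
\bibitem{LSSST} B.~N.~B.~de Lima, R.~Sanchis, D.~C.~dos Santos, V.~Sidoravicius and R.~Teodoro. The constrained-degree percolation model. arXiv:2003.12813.
\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~A.~Servedio. Every decision tree has an influential variable. \emph{Proc. 46th FOCS} (2005).
\bibitem{RSW} B.~R\'ath, M.~Sz\H{o}ke and L.~Warnke. Local limit of the random degree constrained process. arXiv:2409.11747.
\bibitem{Re} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{RW} A.~Ruci\'nski and N.~C.~Wormald. Random graph processes with degree restrictions. \emph{Combin. Probab. Comput.} 1 (1992).
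\bibitem{SSS} R.~Sanchis, D.~C.~dos Santos and R.~W.~C.~Silva. Constrained-degree percolation in random environment. arXiv:2011.02060.
\end{thebibliography}

\end{document}
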